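\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Zyg}{\mathscr{C}}
\newcommand{\An}{\mathscr{A}}
\newcommand{\LVS}{\mathscr{L}}
\newcommand{\XVS}{\mathscr{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ct}{\tilde{c}}
\newcommand{\gh}{\hat{g}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\zb}{\overline{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
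\numberwithin{equation}{section}

\title{A Linear Proof of the Quantitative Newlander-Nirenberg Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given finitely many $C^1$ vector fields which span an elliptic structure, Street's quantitative Newlander-Nirenberg theorem provides a chart in which the structure is the standard one and the vector fields have optimal Zygmund or real analytic regularity, with diffeomorphism invariant estimates. The original proof rests on four companion papers, two of which solve nonlinear elliptic systems. We give a short proof of the whole theorem. The coordinate functions are obtained from linear equations, and their regularity is then read off from a single div-curl system.
\end{abstract}

\section{Introduction}
Let $L_1,\ldots,L_m$ be $C^1$ complex vector fields which span a formally integrable almost complex structure on a $C^2$ manifold. The Newlander-Nirenberg theorem \cite{NN} concerns the existence of coordinates in which they are combinations of $\partial_{\zb_1},\ldots,\partial_{\zb_n}$. Street \cite{St} answered two finer questions:
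\begin{enumerate}[(i)]
\item How regular are the $L_j$ in such coordinates?
\item Can the coordinates be chosen so that the $L_j$ are of unit size, with bounds that do not refer to any initial coordinate system?
\end{enumerate}
If the coefficients of the commutators have $s>1$ Zygmund derivatives along the vector fields, then the vector fields have $s+1$ derivatives in a suitable chart, with bounds of this kind. The charts are holomorphic versions of the scaling maps of Nagel, Stein, and Wainger \cite{NSW}. The full result, \cite[Theorem 4.5]{St}, also covers real analytic coefficients and the elliptic structures of Nirenberg \cite{Nir}. We state it as Theorem \ref{Thm::Main} and give a new proof.

\subsection{Comparison with previous results}
The proof in \cite{St} has three stages. It starts from the canonical coordinates of Stovall and Street \cite{SS}, which lose a derivative. The derivative is recovered in \cite{StII} by solving a nonlinear elliptic system, following Malgrange \cite{Mal}. The structure is then straightened in \cite{StEll}, where a second nonlinear system reduces matters to the real analytic case. The final chart is a composition of seven maps. Real analytic coefficients require a further paper \cite{StIII}. Street and Yao \cite{SY} simplified the qualitative theory for real vector fields and, building on \cite{SS,StII}, carried the quantitative results to lower regularity. We keep to the range $s>1$ of \cite{St}, and do not recover that extension.

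Here the second and third stages are replaced by one change of variables, whose components solve \emph{linear} equations. These equations are solved only once, in a H\"older class $C^{2,\alpha}$. We therefore need no nonlinear existence theorem, no analytic regularity theory for elliptic systems, no higher order estimates in canonical coordinates, and no estimates for compositions or inverses of Zygmund maps.

The individual ideas have well known sources.
\begin{itemize}
\item The linear approach to the Newlander-Nirenberg theorem is due to Kohn \cite{Kohn} and H\"ormander \cite[Section 5.7]{HorBook}. H\"ormander \cite{HorFN} also applied it to Nirenberg's theorem; see \cite{JYY} for later developments. This is the closest antecedent of our proof, and Lemma \ref{Lemma::L2} is a uniform version of his existence theorem.
\item The use of harmonic coordinates for optimal regularity comes from DeTurck and Kazdan \cite{DK}. Street and Yao showed that they are also optimal for vector fields \cite[Proposition 8.1]{SY}.
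\item The ODE for canonical coordinates is classical in Lie theory, and was used quantitatively by Tao and Wright \cite{TW}. Section \ref{Section::Real} is a short version of the part of \cite{SS} that we need, including the use of $\delta_0$ to prove injectivity.
\item Lemma \ref{Lemma::Schauder} is a standard Schauder estimate. We prove it by a commutator argument of the type found in \cite[Chapter 2]{BCD}.
\end{itemize}
Our contribution is to combine H\"ormander's first integrals with harmonic functions in the real directions, and to show that the resulting chart already satisfies every conclusion of the theorem.

\section{Function Spaces}
We use the definitions of \cite{St}. We write $B(R)\subset\R^N$ and $\BB(R)\subset\C^N$ for the open balls of radius $R$ about $0$. Vector fields on $B(R)$ are identified with their vectors of coefficients.

\subsection{Function Spaces on Euclidean Space}
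For a ball $B$, $s\in(0,1]$, and $k\in\N$, the Zygmund norms are
\[
\|f\|_{\Zyg^s(B)}=\|f\|_{C^{0,s/2}(B)}+\sup_{\substack{x,x+2h\in B\\ h\neq0}}\frac{|f(x+2h)-2f(x+h)+f(x)|}{|h|^{s}},\qquad
\|f\|_{\Zyg^{k+s}(B)}=\sum_{|\alpha|\le k}\|\partial^\alpha f\|_{\Zyg^s(B)}.
\]
The space $\An^{N,R}$ consists of the power series $f=\sum f_\alpha x^\alpha$ with $\|f\|_{\An^{N,R}}=\sum|f_\alpha|R^{|\alpha|}<\infty$. We write $H^\infty(\BB(R))$ for the bounded holomorphic functions, and do not distinguish a real analytic function from its holomorphic extension. Thus $\An^{N,R}\subseteq H^\infty(\BB(R))$. For $s>1$, $R\le1$, and $0<\kappa\le R/(2\sqrt N)$, the chain rule and Cauchy's inequalities give
\begin{equation}\label{Eqn::Dilate}
\|f(\kappa\,\cdot)-f(0)\|_{\Zyg^s(B(1))}\le C\kappa\|f\|_{\Zyg^s(B(R))},\qquad
\|f(\kappa\,\cdot)-f(0)\|_{\An^{N,1}}\le C\kappa\|f\|_{H^\infty(\BB(R))},
\end{equation}
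where $C$ depends only on $N$, $s$, and $R$. We use the following textbook facts, with their accompanying norm estimates.
\begin{enumerate}[(F1)]
\item The spaces $\Zyg^s(B)$ decrease as $s$ increases, they are the H\"older spaces when $s\notin\N$, and $C^1(B)\subseteq\Zyg^1(B)$. Each is an algebra, in which functions bounded away from zero are invertible (see \cite{Tri}).
\item Let $\Pi_k$ be the Fourier multiplier with symbol $\vartheta(2^{-k}\,\cdot)$, where $\vartheta\in C_c^\infty(B(2))$ equals $1$ on $B(1)$, and let $\Delta_k=\Pi_k-\Pi_{k-1}$. Then $\|f\|_{\Zyg^s(\R^N)}\approx\|f\|_\infty+\sup_{k\ge1}2^{ks}\|\Delta_kf\|_\infty$ for $s>0$ \cite[Section 2.5.7]{Tri}.
\item For $\sigma\in(1,2)$, the Laplacian $\Zyg^{\sigma+1}(B(1))\to\Zyg^{\sigma-1}(B(1))$ has a bounded right inverse, given by solving the Dirichlet problem \cite[Chapter 4]{GT}.
\item (Friedrichs' lemma, \cite[Section 5.2]{HorBook}.) Let $E$ be a first order operator with $C^1$ leading coefficients and continuous lower order coefficients. If $h\in L^2$ has compact support and $Eh\in L^2$, then the mollifications $h_\delta$ satisfy $Eh_\delta\to Eh$ in $L^2$.
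\end{enumerate}

\subsection{Function Spaces on Manifolds}
Let $W=(W_j)$ be a finite list of real $C^1$ vector fields on a $C^2$ manifold, and write $a\cdot W=\sum a_jW_j$. A \emph{$W$-path of length less than $\delta$} is an absolutely continuous curve $\gamma$ on $[0,1]$ with $\gamma'=a(t)\cdot W(\gamma)$ and $\||a|\|_{L^\infty}<\delta$. The endpoints of such paths starting at $x$ form the ball $B_W(x,\delta)$, and $\rho(x,y)=\inf\{\delta:y\in B_W(x,\delta)\}$. For a continuous function $f$ on such a ball and $s\in(0,1]$, set
\begin{equation}\label{Eqn::ZygW}
\|f\|_{\Zyg^s_W}=\sup|f|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\rho(x,y)^{s/2}}+\sup_{h,\gamma}\frac{|f(\gamma(2h))-2f(\gamma(h))+f(\gamma(0))|}{h^s}.
\end{equation}
The last supremum is over $h>0$ and curves $\gamma$ in the ball, defined on $[0,2h]$, with $\gamma'=a(t)\cdot W(\gamma)$ and $\sum\|a_j\|_{C^{0,s/2}([0,2h])}^2<1$. Let $W_jf(x)=\frac{d}{dt}\big|_{t=0}f(e^{tW_j}x)$. The norm $\|f\|_{\Zyg^{k+s}_W}$ is the sum of the norms $\|W_{j_1}\cdots W_{j_l}f\|_{\Zyg^s_W}$ over all words of length $0\le l\le k$, these derivatives being required to exist and be continuous. Finally, $\|f\|_{\An_W^{x_0,\eta}}$ is the $\An^{N,\eta}$ norm of $a\mapsto f(e^{a\cdot W}x_0)$, where $N$ is the length of the list.

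\section{The Main Result}\label{Section::Main}
Let $X_1,\ldots,X_q$ be real, and $L_1,\ldots,L_m$ complex, $C^1$ vector fields on a $C^2$ manifold $\fM$. Denote the combined list by $Z_1,\ldots,Z_{q+m}$. Let $W=(W_1,\ldots,W_Q)$, $Q=q+2m$, list the real vector fields $X_k$, $2\Real L_j$, $2\Imag L_j$. Let $\LVS_x$ and $\XVS_x$ be the complex spans of the $Z_j(x)$ and of the $X_k(x)$. Fix $x_0\in\fM$ and $\xi>0$, and put
\[
M=B_W(x_0,\xi),\qquad r=\dim\XVS_{x_0},\qquad r+n=\dim\LVS_{x_0},\qquad N=r+2n.
\]
Give $M$ the topology of the metric $\rho$. We assume that on $M$:
\begin{itemize}
\item $\LVS_x\cap\overline{\LVS_x}=\XVS_x$, and $\dim\LVS_x$ is constant.
\item $[Z_j,Z_k]=\sum_lc_{j,k}^{1,l}Z_l$ and $[Z_j,\overline{Z_k}]=\sum_lc_{j,k}^{2,l}Z_l+\sum_lc_{j,k}^{3,l}\overline{Z_l}$, with bounded continuous coefficients. We write $c$ for the array of all these coefficients.
\end{itemize}
The statement of the theorem presupposes the classical fact that $M$ is then a $C^2$ injectively immersed submanifold of $\fM$, on which the $W_j$ are $C^1$ vector fields spanning every tangent space. This is the qualitative real Frobenius theorem (see \cite{Sus}, and \cite[Appendix A]{SS} for $C^1$ vector fields), and as in \cite{St} we regard it as part of the setting. The dimension of $M$ is $\dim(\LVS_{x_0}+\overline{\LVS_{x_0}})=N$. We ignore the trivial case $N=0$.

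Number the vector fields so that $X_1,\ldots,X_r,L_1,\ldots,L_n$ give a basis of $\LVS_{x_0}$, and so that the lists $Z$ and $W$ begin with
\[
Z'=(X_1,\ldots,X_r,L_1,\ldots,L_n),\qquad W'=(X_1,\ldots,X_r,2\Real L_1,\ldots,2\Real L_n,2\Imag L_1,\ldots,2\Imag L_n).
\]
Write $U_\delta=B_{W'}(x_0,\delta)$. Let $\bigwedge Z_J$ range over the wedge products of $r+n$ members of $Z$, and $\bigwedge W_P$ over those of $N$ members of $W$. At a given point, the products of either kind lie in a one dimensional space, so their quotients make sense. Fix three constants:
\begin{itemize}
\item $\zeta\in(0,1]$ with $\max_J|\bigwedge Z_J(x_0)/\bigwedge Z'(x_0)|\le\zeta^{-1}$.
\item $\eta>0$ such that $e^{a\cdot W'}x_0$ exists in $\fM$ for all $|a|<\eta$.
\item $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$ and $y\in U_\xi$. Suppose $W'(y)$ is linearly independent, and the curves $e^{ta\cdot W'}y$, $0\le t\le1$, exist in $U_\xi$ for all $|a|<\delta$. Then $e^{a\cdot W'}y\ne y$ for $0<|a|<\delta$.
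\end{itemize}
Also fix $s_0\in(1,\infty)\cup\{\omega\}$.

\begin{defn}
A constant is \emph{$0$-admissible} if it depends only on upper bounds for $m$, $q$, $\zeta^{-1}$, $\xi^{-1}$, and $\sup_{U_\xi}|c|$. An \emph{$\{s\}$-admissible} constant may depend in addition on $s$, $s_0$, and upper bounds for $\eta^{-1}$, $\delta_0^{-1}$, and one more norm, which is assumed finite whenever the term is used. For finite $s_0$ and $s>0$, this is the norm of $c$ in $\Zyg_{W'}^{\max\{s,s_0\}}(U_\xi)$. For $s=s_0=\omega$, it is the norm of $c$ in $\An_{W'}^{x_0,\eta}$.\footnote{For $s_0=\omega$, the quantity $\sup_{U_\xi}|c|$ is not listed in \cite[Definition 4.4]{St}, but it is listed in \cite[Section 12]{St}, from which the theorem is deduced there. It enters only because (vi) below ties $\xi_1$ to $\chi$. Remark \ref{Rmk::Omega} removes it by enlarging $\chi$.} We write $\lesssim_0$, $\approx_0$, and $\lesssim_{\{s\}}$ for inequalities with such constants.
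\end{defn}

Identify $x\in\R^N$ with $(t,z)\in\R^r\times\C^n$ by $t_k=x_k$ and $z_j=x_{r+j}+ix_{r+n+j}$. Lists of vector fields are treated as columns.

\begin{thm}[Street]\label{Thm::Main}
There is a $0$-admissible $\chi\in(0,\xi]$ such that:
\begin{enumerate}[label=(\roman*),series=main]
\item For $y\in U_\chi$, $Z'(y)$ is a basis of $\LVS_y$ and $W'(y)$ is a basis of $T_yM$.
\item On $U_\chi$, $\max_J|\bigwedge Z_J/\bigwedge Z'|\approx_01$ and $\max_P|\bigwedge W_P/\bigwedge W'|\approx_01$.
\item $U_{\chi'}$ is open in $M$ for $0<\chi'\le\chi$.
\end{enumerate}
Suppose now that $c\in\Zyg^{s_0}_{W'}(U_\xi)$ if $s_0$ is finite, and $c\in\An_{W'}^{x_0,\eta}$ if $s_0=\omega$. Then there are a map $\Phi:B(1)\to U_\chi$, a complex $(r+n)\times(r+n)$ matrix function $A$ on $B(1)$, and $\{s_0\}$-admissible constants $\xi_1,\xi_2>0$ and $K\ge1$ such that:
\begin{enumerate}[resume*=main]
\item $\Phi(B(1))$ is open in $U_\chi$.
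\item $\Phi$ is a $C^2$ diffeomorphism onto its image.
\item $B_W(x_0,\xi_2)\subseteq U_{\xi_1}\subseteq\Phi(B(1))\subseteq U_\chi\subseteq M$.
\item $\Phi(0)=x_0$.
\item $A(0)=0$.
\item $\begin{bmatrix}\partial_t\\ \partial_{\zb}\end{bmatrix}=K^{-1}(I+A)\Phi^*Z'$.
\item If $s_0$ is finite, $\|A\|_{\Zyg^{s_0+1}(B(1))}\le\frac14$ and $\|A\|_{\Zyg^{s+1}(B(1))}\lesssim_{\{s\}}1$ for all $s>0$. If $s_0=\omega$, $\|A\|_{\An^{N,1}}\le\frac14$.
\item At every point, $\Phi^*X_k\in\Span_\R\{\partial_t\}$ and $\Phi^*L_j\in\Span_\C\{\partial_t,\partial_{\zb}\}$, for all $k\le q$ and $j\le m$.
\item Let $1\le j\le q+m$. If $s_0$ is finite, $\|\Phi^*Z_j\|_{\Zyg^{s+1}(B(1))}\lesssim_{\{s\}}1$ for all $s>0$. If $s_0=\omega$, $\|\Phi^*Z_j\|_{\An^{N,1}}\lesssim_{\{\omega\}}1$.
\end{enumerate}
\end{thm}

\subsection{Proof Outline}
In dilated canonical coordinates, a multiple of $W'$ becomes a frame $Y_1,\ldots,Y_N$ which is $C^{1,\alpha}$ close to $\partial_1,\ldots,\partial_N$ (Section \ref{Section::Real}). For such a frame we find complex functions $w_k$ near $z_k$ which are annihilated by $\LVS$, and real functions $u_k$ near $t_k$ with $\sum Y_j^2u_k=0$ (Section \ref{Section::Nirenberg}). The new coordinates are $F=(u,w)$. In these coordinates, the coefficients of the frame are the functions $Y_jF_k$. For fixed $k$, the commutator relations give the curl of $(Y_jF_k)_j$, and the equations for $u$ and $w$ give its divergence. So these coefficients are one derivative smoother than $c$ (Section \ref{Section::Proof}). When $s_0=\omega$, only ODEs are needed.

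\section{Function Spaces Revisited}
Let $U\subseteq U_\xi$ be an open subset of $M$ on which $W'$ is a frame. For a $C^1$ map $\Psi$ from a ball $B$ into $U$, define \emph{the matrix of $\Psi$} to be the matrix $\Theta$ with $d\Psi(x)v=(\Theta(x)v)\cdot W'(\Psi(x))$.

\begin{lemma}\label{Lemma::Transfer}
Let $f\in\Zyg^s_{W'}(U_\xi)$.
\begin{enumerate}[(a)]
\item If $s>1$, then $f$ is $C^1$ on $U$, and $\partial_i(f\circ\Psi)=\sum_j\Theta_{ji}\,(W_jf)\circ\Psi$.
\item If $0<s'\le s$, then $\|f\circ\Psi\|_{\Zyg^{s'}(B)}\le C\|f\|_{\Zyg^s_{W'}(U_\xi)}$. Here $C$ depends only on $s$, $s'$, $B$, and a bound for $\Theta$ in $C^1(B)$ and, if $s'>2$, in $\Zyg^{s'-1}(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $y\in U$, the map $a\mapsto e^{a_1W_1}\cdots e^{a_NW_N}y$ is a $C^1$ diffeomorphism near $0$. The mean value theorem on each of the $N$ arcs gives $f(e^{a_1W_1}\cdots e^{a_NW_N}y)=f(y)+\sum a_jW_jf(y)+o(|a|)$. So $f$ is differentiable, and $df(W_j)=W_jf$ is continuous.

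(b) Suppose first that $s'\le1$. If $s>1$, then (a) bounds $f\circ\Psi$ in $C^1(B)$. If $s\le1$, take $x,x+2h\in B$ and let
\[
\gamma(t)=\Psi\Big(x+\frac{th}{C|h|}\Big),\qquad 0\le t\le2C|h|.
\]
Its coefficient vector is $\Theta h/(C|h|)$, with $\Theta$ evaluated along the segment. If $C$ is large in terms of $\|\Theta\|_{C^1}$, then $\gamma$ is one of the curves in \eqref{Eqn::ZygW}, and $\rho(\Psi(x),\Psi(x+2h))\le2C|h|$. This bounds $f\circ\Psi$ in $\Zyg^s(B)\subseteq\Zyg^{s'}(B)$. For $s'>1$ we use induction: apply the result with exponents $s'-1\le s-1$ to the functions $W_jf$, and use (a) and (F1).
\end{proof}

\section{Nirenberg's Theorem for Elliptic Structures}\label{Section::Nirenberg}
Let $Y_1,\ldots,Y_N$ be real $C^1$ vector fields on $B(1)$ with $Y_j(0)=\partial_j$ and $[Y_i,Y_j]=\sum_l\gh_{ij}^lY_l$. Put
\[
T_k=Y_k\quad(k\le r),\qquad T_{r+j}=\tfrac12(Y_{r+j}+iY_{r+n+j})\quad(j\le n),\qquad\square=\sum_{j=1}^NY_j^2.
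\]
Assume that each $[T_j,T_k]$ lies pointwise in the span of $T_1,\ldots,T_{r+n}$, and that we are in one of two cases:
\begin{itemize}
\item \emph{The finite case.} For a fixed $\sigma\in(1,2)$, $\|Y_j-\partial_j\|_{\Zyg^\sigma(B(1))}\le\eps$ and $\|\gh\|_{C^1(B(1))}\le\eps$.
\item \emph{The analytic case.} $\|Y_j-\partial_j\|_{H^\infty(\BB(3))}\le\eps$.
\end{itemize}
In this section, constants depend only on $N$ and $\sigma$, and $\eps$ is sufficiently small in terms of these.

\begin{prop}\label{Prop::Coordinates}
There is a map $F=(u,w):B(1/2)\to\R^r\times\C^n=\R^N$ with $F(0)=0$, $dF(0)=I$, and $T_jw_k=0$ for all $j,k$, such that:
\begin{itemize}
\item In the finite case, $\|F-\mathrm{id}\|_{\Zyg^{\sigma+1}(B(1/2))}\lesssim\eps$. Each component of $\square F$ is a linear combination, with constant coefficients of size $O(1)$, of the functions $\gh_{ij}^l\,Y_lF_k$.
\item In the analytic case, $\|F-\mathrm{id}\|_{H^\infty(\BB(1))}\lesssim\eps$.
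\end{itemize}
\end{prop}

The finite case rests on H\"ormander's weighted $L^2$ method. Write $Tv=(T_1v,\ldots,T_{r+n}v)$.

\begin{lemma}\label{Lemma::L2}
In the finite case, let $f=Tf_0$ with $f_0\in C^2(B(1))$. Then $Tv=f$ has a distributional solution with $\|v\|_{L^2(B(3/4))}\lesssim\sup|f|$.
\end{lemma}
\begin{proof}
We may write
\[
[T_j,T_k]=\sum_l\gamma_{jk}^lT_l,\qquad[T_k,\Tb_j]=\sum_l(\alpha_{jk}^lT_l+\beta_{jk}^l\Tb_l),
\]
with coefficients which are constant linear combinations of the entries of $\gh$, and hence $O(\eps)$ in $C^1$. For $h=(h_1,\ldots,h_{r+n})$, define $(Sh)_{jk}=T_jh_k-T_kh_j-\sum_l\gamma_{jk}^lh_l$ for $j<k$. Then $ST=0$ on $C^2$ functions.

Let $\psi=1-|x|^2$ and $\varphi=\tau/\psi$, where $\tau>0$ will be chosen below. Until then, no constant depends on $\tau$. Norms, inner products, and formal adjoints refer to $L^2(B(1),e^{-\varphi}dx)$. Put $P_j=-\Tb_j+\Tb_j\varphi$ and $Ph=\sum P_jh_j$. The adjoint of $T_j$ is $P_j-\operatorname{div}\Tb_j$, and the last term is bounded.

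Let $h\in C_c^\infty(B(1))$, and write $\|Th\|^2=\sum_{j,k}\|T_jh_k\|^2$. Two integrations by parts give
\[
\|Ph\|^2=\sum_{j,k}\ip{T_kh_j}{T_jh_k}+\sum_{j,k}\ip{[T_k,P_j]h_j}{h_k}+O\big((\|Ph\|+\|Th\|)\|h\|\big).
\]
The first sum equals $\|Th\|^2-\sum_{j<k}\|T_jh_k-T_kh_j\|^2$. For the second, we have
\[
[T_k,P_j]=H_{jk}-\sum_l(\alpha_{jk}^lT_l-\beta_{jk}^lP_l),\qquad H_{jk}=T_k\Tb_j\varphi-\sum_l\beta_{jk}^l\Tb_l\varphi.
\]
After moving $P_l$ to the other side of the inner product, we see that the terms other than $H_{jk}$ contribute $O((\|Th\|+\|h\|)\|h\|)$. Also
\[
H_{jk}=\frac{\tau}{\psi^2}\Big(T_k\Tb_j|x|^2-\sum_l\beta_{jk}^l\Tb_l|x|^2\Big)+\frac{2\tau}{\psi^3}(T_k\psi)(\Tb_j\psi).
\]
The matrix in large parentheses is $\operatorname{diag}(2,\ldots,2,1,\ldots,1)+O(\eps)$, and the last term is positive semidefinite. Hence $\Real\sum H_{jk}h_j\overline{h_k}\ge\frac\tau2|h/\psi|^2$. Altogether,
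\[
\|Th\|^2+\frac\tau2\|h/\psi\|^2\le\|Ph\|^2+\sum_{j<k}\|T_jh_k-T_kh_j\|^2+C(\|Ph\|+\|Th\|+\|h\|)\|h\|.
\]
Absorbing $\|Th\|$ on the left, we obtain
\begin{equation}\label{Eqn::Basic}
\tau\|h/\psi\|^2\le C\big(\|T^*h\|^2+\|Sh\|^2+\|h\|^2\big).
\end{equation}
By (F4), this holds for every compactly supported $h$ for which the right hand side is finite.

Now drop the condition on the support. Choose $\theta_i\in C_c^\infty(B(1))$ with $0\le\theta_i\le1$, $|\nabla\theta_i|\le2$, and $\theta_i\to\psi$ pointwise, for instance by mollifying $(\psi-1/i)_+$. The commutators of $T^*$ and $S$ with $\theta_i$ are bounded independently of $i$ and $\tau$. Applying \eqref{Eqn::Basic} to $\theta_ih$ and using Fatou's lemma, we get $\tau\|h\|^2\le C'(\|T^*h\|^2+\|Sh\|^2+\|h\|^2)$. Fix $\tau=2C'$. Then
\begin{equation}\label{Eqn::Coercive}
\|h\|^2\le\|T^*h\|^2+\|Sh\|^2\quad\text{whenever all three norms are finite.}
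\end{equation}

Let $\phi\in C_c^\infty(B(1);\C^{r+n})$, and let $h$ be its orthogonal projection onto the closed subspace $\ker S$, where $S$ acts in the sense of distributions. This subspace contains $f$. It also contains $T(C_c^\infty)$, so $T^*h=T^*\phi$. By \eqref{Eqn::Coercive},
\[
|\ip f\phi|=|\ip fh|\le\|f\|\,\|T^*\phi\|.
\]
The Hahn-Banach and Riesz theorems give $v$ with $\|v\|\le\|f\|$ and $\ip v{T^*\phi}=\ip f\phi$ for all $\phi$. Thus $Tv=f$. The estimate follows because $\varphi$ is positive on $B(1)$ and bounded on $B(3/4)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop::Coordinates}]
We postpone the normalization at $0$.

\emph{The finite case.} The operator $T$ differs by $O(\eps)$ in $\Zyg^\sigma$ from $(\partial_t,\partial_{\zb})$, which has injective symbol and annihilates $z_k$. So $\|Tz_k\|_{\Zyg^\sigma}\lesssim\eps$. Lemma \ref{Lemma::L2} gives $v_k$ with $Tv_k=Tz_k$ and $\|v_k\|_{L^2(B(3/4))}\lesssim\eps$, and Lemma \ref{Lemma::Schauder} improves this to $\|v_k\|_{\Zyg^{\sigma+1}(B(1/2))}\lesssim\eps$. Set $w_k=z_k-v_k$, so that $Tw_k=0$. From the identity
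\[
\square=\sum_{k\le r}T_k^2+\sum_{j\le n}\big(4\Tb_{r+j}T_{r+j}-i[Y_{r+j},Y_{r+n+j}]\big)
\]
we get $\square w_k=-i\sum_{j,l}\gh_{r+j,r+n+j}^l\,Y_lw_k$, which has the required form.

As a map $\Zyg^{\sigma+1}(B(1))\to\Zyg^{\sigma-1}(B(1))$ of real functions, $\square$ differs from the Laplacian by $O(\eps)$. By (F3) and a Neumann series, it has a right inverse $\square^{-1}$ of norm $O(1)$. Set $u_k=t_k-\square^{-1}(\square t_k)$. Then $\square u_k=0$ and $\|u_k-t_k\|_{\Zyg^{\sigma+1}}\lesssim\eps$.

\emph{The analytic case.} This is the usual proof of the holomorphic Frobenius theorem. Use as coordinates on $\C^N$ the complex linear extensions $y$ of $(t,\zb)$ and $z$ of $z$. Then $T_j=\partial_{y_j}+O(\eps)$ on $\BB(3)$. Multiplying the column $T$ by the inverse of the matrix $(T_jy_k)$ gives holomorphic vector fields $V_j$ with the same span, such that $V_jy_k=\delta_{jk}$ and $V_jz_k=O(\eps)$. On $B(1)$, the commutator $[V_j,V_k]$ lies in this span and annihilates $y$. It therefore vanishes there, and hence on $\BB(3)$. For $x\in\BB(1)$, let
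\[
w(x)=z\big(e^{-y(x)\cdot V}x\big),
\]
where the coefficients $y(x)$ are held fixed along the flow. The flow has speed at most $(1+O(\eps))|x|$, so it stays in $\BB(3)$. Thus $w$ is holomorphic and $w-z=O(\eps)$. Replacing $x$ by $e^{hV_j}x$, for small $h$, adds $h$ to $y_j(x)$ and fixes the other $y_k(x)$. Since the flows commute, $e^{-y(x)\cdot V}x$ does not change. Hence $V_jw=0$. Restrict $w$ to real points and take $u=t$. The holomorphic extensions of $\Real(w-z)$ and $\Imag(w-z)$ are combinations of $(w-z)(x)$ and $\overline{(w-z)(\overline x)}$, so they too are $O(\eps)$ on $\BB(1)$.

\emph{Normalization.} In both cases, replace $F=(u,w)$ by $dF(0)^{-1}(F-F(0))$. Since $F(0)$ and $dF(0)-I$ are $O(\eps)$, this preserves the estimates and the form of $\square F$. The equation $Tw(0)=0$ says that $dw(0)$ is a complex linear function of $z$ alone. So the new $w$ is a complex affine function of the old one, and is still annihilated by $T$.
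\end{proof}

\section{The Real Vector Fields}\label{Section::Real}
We return to the setting of Section \ref{Section::Main}. Taking real and imaginary parts gives $[W_i,W_j]=\sum_{k\le Q}\ct_{ij}^kW_k$, where the entries of $\ct$ are fixed linear combinations of those of $\Real c$ and $\Imag c$. On the open set where $W'$ is a frame, write $W_j=\sum_{l\le N}b_j^lW_l$ for $j\le Q$. The functions $b_j^l$ are $C^1$, and
\begin{equation}\label{Eqn::g}
[W_i,W_j]=\sum_{l\le N}g_{ij}^lW_l,\qquad g_{ij}^l=\sum_{k\le Q}\ct_{ij}^kb_k^l.
\end{equation}
Taking the commutator of $W_i$ with the equation which defines $b_j^l$, we find
\begin{equation}\label{Eqn::Riccati}
W_ib_j^l=g_{ij}^l-\sum_{k\le N}b_j^kg_{ik}^l.
\end{equation}
The right hand side is a polynomial in $\ct$ and $b$.

\subsection{The frame}
\begin{lemma}\label{Lemma::Frame}
There are $0$-admissible constants $\chi\in(0,\xi]$ and $C_1\ge1$ such that (i)--(iii) of Theorem \ref{Thm::Main} hold, $|b_j^l|<3/\zeta$ on $U_\chi$, and $B_W(x_0,\delta/C_1)\subseteq U_\delta$ for $0<\delta\le\chi$.
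\end{lemma}
\begin{proof}
Let $G\subseteq M$ be the open set where $W'$ is a frame and all $|b_j^l|<3/\zeta$. By Cramer's rule, each $Z_j(x_0)$ is a combination of $Z'(x_0)$ with coefficients of modulus at most $1/\zeta$. Taking real and imaginary parts, we see that $W'(x_0)$ spans $T_{x_0}M$ and that $|b_j^l(x_0)|\le2/\zeta$.

Consider a $W'$-path from $x_0$ of length less than $\chi$. If $\chi$ is a small $0$-admissible constant, then \eqref{Eqn::Riccati} gives $|b_j^l|\le2/\zeta+1/2$ for as long as the path is in $G$. At a first exit point, we could pass to the limit along a subsequence in $W_j=\sum b_j^lW_l$. Then $W'$ would span the tangent space at that point, with the same bound on $b$, and the point would lie in $G$. Hence $U_\chi\subseteq G$. The rest of the proof uses only this inclusion.

At $y\in U_\chi$, the vectors $Z',\overline{L_1},\ldots,\overline{L_n}$ form a basis of $\C T_yM$ in which every $Z_j$ has coordinates $O(1/\zeta)$. As $\dim\LVS_y=r+n$, the list $Z'(y)$ is a basis of $\LVS_y$. This proves (i). The quotients in (ii) are determinants of matrices with entries $O(1/\zeta)$, and one quotient of each kind equals $1$. This proves (ii). Each $y\in U_{\chi'}$ lies in $U_{\chi''}$ for some $\chi''<\chi'$. So the points $e^{a\cdot W'}y$ with $a$ small lie in $U_{\chi'}$, and they fill a neighborhood of $y$. This proves (iii).

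Finally, since $b$ is bounded, there is a $C_1$ such that a $W$-path from $x_0$ of length less than $\delta/C_1$ is, up to its first exit from $U_\chi$, a $W'$-path of length less than $\delta$. An exit point would thus lie in $U_\delta\subseteq U_\chi$. So there is none, and the path ends in $U_\delta$.
\end{proof}

\subsection{Canonical coordinates}
From now on we assume the hypothesis of the second half of Theorem \ref{Thm::Main}. If $s_0$ is finite, let $\sigma=\min\{s_0,3/2\}$.

\begin{prop}\label{Prop::Canonical}
There is an $\{s_0\}$-admissible $R\le\min\{1,\chi\}$ such that $\Phi_0(x)=e^{x\cdot W'}x_0$ is a $C^2$ diffeomorphism of $B(R)$ onto an open subset of $U_\chi$, with $\Phi_0^*W_j(0)=\partial_j$ for $j\le N$. Moreover $\Phi_0^*W'$, $b\circ\Phi_0$, and $g\circ\Phi_0$ have $\{s_0\}$-admissible bounds in $\Zyg^\sigma(B(R))$ if $s_0$ is finite, and in $H^\infty(\BB(R))$ if $s_0=\omega$.
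\end{prop}
\begin{proof}
We start with $R\le\min\{1,\chi,\eta,\delta_0\}$ and decrease it finitely many times. The map $\Phi_0:B(R)\to U_\chi$ is $C^1$; let $\Theta$ be its matrix. Fix $x\in B(R)$ and $v\in\R^N$, and put $V=x\cdot W'$. The derivative of $\Phi_0(tx)$ with respect to $x$ in the direction $v$ is
\[
J(t)=y(t)\cdot W'(\Phi_0(tx)),\qquad y(t)=t\Theta(tx)v.
\]
In any chart it satisfies the variational equation $J'=(\nabla V)J+v\cdot W'$. This is the same as $y'\cdot W'=v\cdot W'-\sum_jy_j[V,W_j]$, that is,
\[
y'=v-\Gamma_t(x)y,\qquad y(0)=0,\qquad\text{where }\Gamma_t(x)_{lj}=\sum_ix_i\,g_{ij}^l(\Phi_0(tx)).
\]
Solving by iteration gives
\begin{equation}\label{Eqn::Series}
\Theta=I+\sum_{k\ge1}(-1)^k\int_{0<t_k<\cdots<t_1<1}t_k\,\Gamma_{t_1}\cdots\Gamma_{t_k}\,dt_1\cdots dt_k.
\end{equation}
The domain of integration has volume $1/k!$. So in each of the algebras $C^0(B(R))$, $C^1(B(R))$, $\Zyg^\sigma(B(R))$, and $H^\infty(\BB(R))$, a bound for $g\circ\Phi_0$ gives a bound for $\Theta$.

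Suppose $s_0$ is finite. Since $g$ is bounded, so is $\Theta$. Lemma \ref{Lemma::Transfer}(a) and \eqref{Eqn::Riccati} then bound $\ct\circ\Phi_0$ and $b\circ\Phi_0$ in $C^1$, and so $g\circ\Phi_0$ and $\Theta$ are bounded in $C^1$. Now Lemma \ref{Lemma::Transfer}(b) bounds $\ct\circ\Phi_0$ in $\Zyg^\sigma$, and \eqref{Eqn::Riccati} bounds $b\circ\Phi_0$ in $C^2$. So $g\circ\Phi_0$ and $\Theta$ are bounded in $\Zyg^\sigma$.

Suppose $s_0=\omega$. By hypothesis, $\ct\circ\Phi_0$ is bounded in $H^\infty(\BB(R))$. By \eqref{Eqn::Riccati}, the function $\beta(t)=b(\Phi_0(tx))$ solves an equation
\[
\beta'=\sum_ix_i\,p_i\big((\ct\circ\Phi_0)(tx),\beta\big),\qquad\beta(0)=b(x_0),
\]
with fixed polynomials $p_i$. For $R$ small and complex $|x|<R$, this equation has a uniformly bounded solution on $[0,1]$ which is holomorphic in $x$. So $b\circ\Phi_0$, $g\circ\Phi_0$, and $\Theta$ are bounded in $H^\infty(\BB(R))$.

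In both cases $\Theta$ is $C^1$, so $\Phi_0$ is $C^2$. Since $\Theta(0)=I$, we may decrease $R$ so that $\|\Theta^{-1}-I\|\le1/2$ on $B(R)$, and on $\BB(R)$ if $s_0=\omega$. Then $\Phi_0$ is a local diffeomorphism, and $\Phi_0^*(a\cdot W')=\Theta^{-1}a$. This gives the stated bounds.

It remains to prove injectivity, which we do on $B(R/8)$. Let $x,x'\in B(R/8)$ have the same image $y$. For $|a|\le R/2$, the flow of $\Theta^{-1}a$ from $x$ stays in $B(R)$ for unit time. It ends at $x+a+e(a)$, where $e$ is continuous and $|e(a)|\le|a|/2$. The map $a\mapsto x'-x-e(a)$ sends the closed ball of radius $2|x'-x|<R/2$ into itself, so it has a fixed point $a$ by Brouwer's theorem. The corresponding flow ends at $x'$, so $e^{a\cdot W'}y=y$. The defining property of $\delta_0$, with $\delta=R/2$, gives $a=0$. Thus $x=x'$, and we replace $R$ by $R/8$.
\end{proof}

\section{Proof of the Main Result}\label{Section::Proof}
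Parts (i)--(iii) of Theorem \ref{Thm::Main} are contained in Lemma \ref{Lemma::Frame}. We turn to the chart.

For small $\lambda>0$ and $j\le N$, let $Y_j(x)=(\Phi_0^*W_j)(\lambda x)$. This is the pullback of $\lambda W_j$ by $x\mapsto\Phi_0(\lambda x)$. In the notation of Section \ref{Section::Nirenberg}, $\gh(x)=\lambda g(\Phi_0(\lambda x))$, and $T$ is the pullback of $\lambda Z'$. By (i), the span of the $T_j$ is the pullback of $\LVS$, so it contains their commutators. By Proposition \ref{Prop::Canonical} and \eqref{Eqn::Dilate}, the hypotheses of Section \ref{Section::Nirenberg} hold with $\eps\lesssim_{\{s_0\}}\lambda$. We fix an $\{s_0\}$-admissible $\lambda\le R/3$ so small that $\eps$ meets the smallness conditions of that section and those below. All of these conditions depend only on $N$ and $\sigma$.

Let $F$ be given by Proposition \ref{Prop::Coordinates}. As $\|dF-I\|\le1/2$ on $B(1/2)$, the map $F$ is injective there, and its image contains $B(1/4)$. If $s_0=\omega$, the same holds for the complex balls. Define
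\[
\Psi(x)=\Phi_0(\lambda F^{-1}(x)),\qquad x\in B(1/4).
\]
This is a $C^2$ diffeomorphism onto an open subset of $U_\chi$, with $\Psi(0)=x_0$. For $j\le N$,
\[
V_j:=\Psi^*(\lambda W_j)=\sum_ka_{jk}\partial_k,\qquad a_{jk}=(Y_jF_k)\circ F^{-1}.
\]
The matrix $a$ satisfies $a(0)=I$ and $a=I+O(\eps)$.

\begin{lemma}\label{Lemma::Regularity}
If $s_0$ is finite and $s\ge s_0$, then $a$ and $b\circ\Psi$ have $\{s\}$-admissible bounds in $\Zyg^{s+1}(B(1/8))$. If $s_0=\omega$, they have $\{\omega\}$-admissible bounds in $H^\infty(\BB(1/8))$.
\end{lemma}
\begin{proof}
For $s_0=\omega$, they are compositions of bounded holomorphic maps. Let $s_0$ be finite. Since $a_{jk}=V_jx_k$, we have for each $k$
\begin{equation}\label{Eqn::DivCurl}
V_ia_{jk}-V_ja_{ik}=\lambda\sum_l(g_{ij}^l\circ\Psi)\,a_{lk},\qquad\sum_jV_ja_{jk}=(\square F_k)\circ F^{-1}.
\end{equation}
By Proposition \ref{Prop::Coordinates}, the second right hand side, like the first, is a bilinear expression in $g\circ\Psi$ and $a$ with bounded constant coefficients. Regard \eqref{Eqn::DivCurl} as a linear system for the vector $v=(a_{1k},\ldots,a_{Nk})$, whose coefficients are entries of $\pm a$. These coefficients are within $O(\eps)$ of those of
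\[
v\mapsto\Big((\partial_iv_j-\partial_jv_i)_{i<j},\ \sum_j\partial_jv_j\Big),
\]
which has injective symbol. So Lemma \ref{Lemma::Schauder} applies, under a smallness condition on $\eps$ which does not depend on $s$.

Suppose $a$ is bounded in $\Zyg^{s'}(B(\varrho))$, where $1<s'\le s$ and $1/8<\varrho\le1/4$. Then so is the matrix of $\Psi$, which is $\Theta=\lambda(a^{-1})^\top$. By Lemma \ref{Lemma::Transfer}, so is $\ct\circ\Psi$. By \eqref{Eqn::Riccati}, the gradient of the bounded function $b\circ\Psi$ is a polynomial in $\Theta$, $\ct\circ\Psi$, and $b\circ\Psi$. Using this repeatedly bounds $b\circ\Psi$ in $\Zyg^{s'+1}(B(\varrho))$. By \eqref{Eqn::g}, the right hand sides of \eqref{Eqn::DivCurl} are now bounded in $\Zyg^{s'}(B(\varrho))$. Lemma \ref{Lemma::Schauder} then bounds $a$ in $\Zyg^{s'+1}$ on any smaller ball.

We may begin with $s'=\sigma$ and $\varrho=1/4$, because $Y_jF_k$ is bounded in $\Zyg^\sigma=C^{1,\sigma-1}$ and $F^{-1}$ is bounded in $C^2$. Replace $s'$ by $\min\{s'+1,s\}$ and repeat. After finitely many steps we reach $s'=s$, which proves the lemma.
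\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{Thm::Main}]
Since $Tw=0$, the vector fields $\Psi^*(\lambda Z')=F_*T$ annihilate $z_1,\ldots,z_n$. Therefore
\[
\Psi^*(\lambda Z')=D\begin{bmatrix}\partial_t\\ \partial_{\zb}\end{bmatrix}
\]
for a square matrix $D$ whose entries are fixed linear combinations of those of $a$. We have $D(0)=I$ and $D=I+O(\eps)$, so $D^{-1}$ satisfies the bounds of Lemma \ref{Lemma::Regularity}. For $0<\kappa\le1/(16\sqrt N)$, set
\[
\Phi(x)=\Psi(\kappa x),\qquad K=(\lambda\kappa)^{-1},\qquad A(x)=D(\kappa x)^{-1}-I.
\]
Parts (iv), (v), (vii), (viii), and (ix) hold by construction. By \eqref{Eqn::Dilate}, the norm of $A$ in $\Zyg^{s_0+1}(B(1))$, or in $\An^{N,1}$ if $s_0=\omega$, is $\lesssim_{\{s_0\}}\kappa$. Fix an $\{s_0\}$-admissible $\kappa$ for which this norm is at most $1/4$. The remaining bounds in (x) also follow from \eqref{Eqn::Dilate}, those for $s<s_0$ being implied by the one for $s_0$. In the same way, (xii) follows from Lemma \ref{Lemma::Regularity} and the formula
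\[
\Phi^*W_j(x)=K\sum_{l,k}b_j^l(\Psi(\kappa x))\,a_{lk}(\kappa x)\,\partial_k,\qquad j\le Q.
\]
By (i) and (ix), every $\Phi^*Z_j$ lies in $\Span_\C\{\partial_t,\partial_{\zb}\}$. The real vectors in this space form $\Span_\R\{\partial_t\}$, so (xi) holds.

For (vi), put $\xi_1=1/(4K)\le\chi$, and consider a $W'$-path from $x_0$ of length less than $\xi_1$. As long as it stays in the open set $\Phi(B(1))$, it is the image of a curve from $0$ with speed at most $2K\xi_1=1/2$. During that time it lies in the compact subset $\Phi(\overline{B(1/2)})$, so it never exits. Hence $U_{\xi_1}\subseteq\Phi(B(1))$. By Lemma \ref{Lemma::Frame}, we may take $\xi_2=\xi_1/C_1$.
\end{proof}

\begin{rmk}\label{Rmk::Omega}
Let $s_0=\omega$. Apart from the inclusion $\Phi(B(1))\subseteq U_\chi$, the condition $R\le\chi$ served in the construction of $\Phi$ and $\xi_1$ only to keep $\Phi_0(B(R))$ inside $G\cap U_\xi$. Along the rays $t\mapsto\Phi_0(tx)$, the array $c$ is bounded by its norm in $\An_{W'}^{x_0,\eta}$. So the exit argument of Lemma \ref{Lemma::Frame}, applied to these rays, gives $\Phi_0(B(R))\subseteq G\cap U_\xi$ for some $R\le\xi$ independent of $\sup_{U_\xi}|c|$. The construction then gives $\xi_1'\le\xi$, also independent of it, with $U_{\xi_1'}\subseteq G$. Lemma \ref{Lemma::Frame} therefore holds with $\max\{\chi,\xi_1'\}$ in place of $\chi$. With this choice, no constant in (iv)--(xii) other than $\chi$ itself depends on $\sup_{U_\xi}|c|$.
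\end{rmk}

\appendix
\section{An Elliptic Estimate}
\begin{lemma}\label{Lemma::Schauder}
Let $E_0=\sum e_j^0\partial_j$ be a constant coefficient system on $\R^N$ whose symbol $\sum\nu_je_j^0$ is injective for all $\nu\in\R^N\setminus\{0\}$. There is an $\eps_1>0$, depending only on $E_0$, with the following property. Let $s>1$, let $B'\Subset B$ be balls, and let $E=\sum e_j\partial_j$, where $e_j\in\Zyg^s(B)$ and $\sup|e_j-e_j^0|\le\eps_1$. If $v\in L^2(B)$ and $Ev\in\Zyg^s(B)$, then $v\in\Zyg^{s+1}(B')$ and
\[
\|v\|_{\Zyg^{s+1}(B')}\le C\big(\|Ev\|_{\Zyg^s(B)}+\|v\|_{L^2(B)}\big).
\]
Here $C$ depends only on $E_0$, $s$, the balls, and upper bounds for $\|e_j\|_{\Zyg^s(B)}$.
\end{lemma}
\begin{proof}
After multiplying $e_j-e_j^0$ by a cutoff and shrinking $B$, we may assume that the hypotheses on $e_j$ hold on $\R^N$. Consider first a compactly supported $v\in L^p$, $2\le p\le\infty$, and let $k\ge1$. The symbol of $E_0$ has a left inverse which is smooth and homogeneous of degree $-1$ away from $0$. Cutting it off to the annulus which carries $\Delta_k$, we get
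\[
2^k\|\Delta_kv\|_p+\|\nabla\Delta_kv\|_p\le C_0\|E_0\Delta_kv\|_p,
\]
with $C_0$ independent of $k$ and $p$. If $\eps_1$ is small, the same holds with $E$ and $2C_0$ in place of $E_0$ and $C_0$.

Write $\Pi=\Pi_{k-4}$. The operator $\Delta_k$ annihilates $\Pi v$ and $(\Pi e_j)\partial_j\Pi v$, because their spectra lie in $B(2^{k-1})$. Hence
\[
E\Delta_kv=\Delta_kEv+[E,\Delta_k](v-\Pi v)-\Delta_k\sum_j(e_j-\Pi e_j)\partial_j\Pi v.
\]
If $\Delta_k$ is convolution with $\phi_k$, then
\[
[E,\Delta_k]f(x)=\sum_j\int\partial_j\phi_k(x-y)\,(e_j(x)-e_j(y))f(y)\,dy+\sum_j\Delta_k\big((\partial_je_j)f\big)(x).
\]
As the $e_j$ are Lipschitz, this commutator is bounded on $L^p$, uniformly in $k$. Also $\|e_j-\Pi e_j\|_\infty\lesssim2^{-ks}$ by (F2). We conclude that
\begin{equation}\label{Eqn::Block}
2^k\|\Delta_kv\|_p\lesssim\|\Delta_kEv\|_p+\|v-\Pi v\|_p+2^{-ks}\|\nabla\Pi v\|_p.
\end{equation}
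This has two consequences, each with the corresponding norm estimate.
\begin{enumerate}[(a)]
\item If $v,Ev\in L^p$, the right hand side of \eqref{Eqn::Block} is bounded, so $\|\Delta_kv\|_p\lesssim2^{-k}$. If $p=\infty$, this gives $v\in\Zyg^1$. If $1/\tilde p=1/p-1/(2N)\ge0$, Bernstein's inequality gives $\|\Delta_kv\|_{\tilde p}\lesssim2^{-k/2}$, so $v\in L^{\tilde p}$.
\item If $v,Ev\in\Zyg^{s'}$ with $1\le s'\le s$, then $v\in\Zyg^{s'+1}$. Indeed, for $p=\infty$ the first two terms in \eqref{Eqn::Block} are $O(2^{-ks'})$. So is the third, since $\|\nabla\Pi v\|_\infty$ is $O(1)$ if $s'>1$, and $O(k)$ if $s'=1<s$.
\end{enumerate}
For general $v$ and $\theta\in C_c^\infty(B)$, we have $E(\theta v)=\theta Ev+\sum(\partial_j\theta)e_jv$. So each of (a) and (b) applies locally, at the cost of shrinking the ball. Starting from $L^2$, we reach $L^\infty$ after $N$ uses of (a), and $\Zyg^1$ after one more. Finitely many uses of (b) then give $\Zyg^{s+1}$.
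\end{proof}

\end{document}
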